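\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Sal}{\operatorname{Sal}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Ab}{\overline{\A}}
\newcommand{\Db}{\overline{D}}

\title{Modular fibrations of oriented matroids\\ and of logarithmic derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

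\begin{document}
\maketitle

\begin{abstract}
A modular flat $X$ of a complex arrangement $\A$ gives a fiber bundle whose base is the complement of the localization $\A_X$ and whose coned fiber realizes a complete principal truncation. We prove two extensions of this theorem, valid for flats of every rank. First, restriction to a flat of an arbitrary oriented matroid is a poset quasi-fibration of Salvetti complexes if and only if the flat is modular. The fiber again comes from the complete principal truncation, and the monodromy is cohomologically trivial. Second, the module of logarithmic derivations of $\A$ is isomorphic to that of $\A_X$ if and only if the coned fiber is free, and then it splits into a horizontal and a vertical part. In particular $\A$ is free if and only if $\A_X$ and the coned fiber are free. This proves a conjecture of Falk and Proudfoot, together with its converse.
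\end{abstract}

\section{Introduction}

Let $\A$ be a central hyperplane arrangement in a vector space $V$ over a field $\K$, with intersection lattice $L(\A)$ and complement $M(\A)$. A flat $X\in L(\A)$ is \emph{modular} if $X+Y\in L(\A)$ for all $Y\in L(\A)$. The hyperplanes containing $X$ form the localization $\A_X$, and their images in $V/X$ form an arrangement $\Ab_X$. For $v\in M(\Ab_X)$, the remaining hyperplanes cut out an affine arrangement $\A_v$ in the fiber of $V\to V/X$ over $v$. Its cone is denoted $c\A_v$.

When $\K=\C$ and $X$ is modular, $M(\A)\to M(\Ab_X)$ is a fiber bundle. This is due to Terao \cite{Ter} in corank one and to Paris \cite{Par} in general. Falk and Proudfoot \cite{FP} identified the matroid of $c\A_v$ as the complete principal truncation along $X$, and showed that the monodromy acts trivially on the cohomology of the fiber. The proof of the bundle theorem rests on Thom's isotopy lemma. In this paper we establish the fibration in two settings where that tool is unavailable, and in each we determine exactly when it holds.

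\medskip
The first setting is that of oriented matroids. Here the Salvetti complex takes the place of the complement, to which it is homotopy equivalent for a complexified real arrangement \cite{Sal}. Two extreme cases are known. For a flat of rank one, Delucchi and Falk \cite{DF} split off a circle factor. For a modular flat of corank one, M\"ucksch \cite{Mu1} proved that restriction is a poset quasi-fibration, using discrete Morse theory. He left open the extension to the bundles of \cite{FP}.

Theorem~\ref{quasi} supplies that extension and its converse: restriction to a flat is a poset quasi-fibration exactly when the flat is modular. The fiber is the deconed Salvetti complex of an orientation of the complete principal truncation. The results of \cite{FP} on monodromy, cohomology and asphericity follow for all oriented matroids, realizable or not (Corollary~\ref{topology}). These are statements about homotopy fibrations; we make no claim of local triviality.

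\medskip
The second setting is that of logarithmic vector fields. Supersolvable arrangements are free \cite{JT}, and this led Falk and Proudfoot to conjecture that $\A$ is free whenever $X$ is modular and both $\A_X$ and $c\A_v$ are free \cite[Conjecture 3.11]{FP}. We know of no earlier proof. The closest results we know are those of Tsujie \cite{Ts}, on arrangements built from modular copoints and modular joins over round flats, and of Liang and Wang \cite{LW}, on free arrangements covered by two flats.

Theorem~\ref{log} proves more than the conjecture, since it assumes nothing about the base. If one coned fiber is free, with exponents $1,d_1,\dots,d_q$, then every logarithmic vector field on the base lifts, and
$$D(\A)\cong \bigl(S\otimes D(\Ab_X)\bigr)\oplus S(-d_1)\oplus\dots\oplus S(-d_q),$$
where $S$ is the coordinate ring of $V$. Conversely, even an ungraded isomorphism $D(\A)\cong D(\A_X)$ forces all coned fibers to be free. So the conjecture holds as an equivalence (Corollary~\ref{conj}). We close with an application to generalized parallel connections, and with an example showing that vector fields need not lift when the fiber is not free.

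The other conjecture discussed in \cite{FP}, that factored arrangements are $K(\pi,1)$, has recently been disproved by M\"ucksch \cite{Mu2}.

\section{Covectors and principal truncations}

Let $\M$ be a loopless oriented matroid on a finite set $E$, with rank function $r$. Parallel elements are allowed, and our reference is \cite{BLSWZ}. The set $\cL$ of covectors is ordered componentwise by $0<+$ and $0<-$. We write $z(\sigma)$ for the zero set of $\sigma$, which is a flat, and $\Sep(\sigma,\tau)$ for the set on which $\sigma$ and $\tau$ have opposite nonzero signs. For $I\subseteq E$, let $\cL(I)=\{\sigma|_I:\sigma\in\cL\}$ be the set of covectors of $\M|I$.

A flat $F$ is modular if $r(F)+r(G)=r(F\cup G)+r(F\cap G)$ for all flats $G$. It is enough to test the flats disjoint from $F$ \cite[Proposition 6.9.2]{Ox}. We use Quillen's fiber lemma \cite{Q}: a map of posets is a homotopy equivalence if the preimage of every principal order ideal is contractible.

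\begin{lemma}\label{preimage}
Let $I\subseteq E$, and let $P$ be any subposet of $\cL(I)$. Then restriction $\{\sigma\in\cL:\sigma|_I\in P\}\to P$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Deleting one element at a time, we may assume $I=E-\{e\}$. Let $\tau\in P$, and let $N$ be the preimage of $P_{\le\tau}$. Suppose $\tau$ has only one extension $\hat\tau\in\cL$. Then $\sigma\circ\hat\tau=\hat\tau$ for all $\sigma\in N$, so $\hat\tau$ is the maximum of $N$. Otherwise $(\tau,+)$, $(\tau,-)$ and $(\tau,0)$ are all covectors. Then $N$ is the union of the two principal ideals generated by $(\tau,\pm)$, which meet in the one generated by $(\tau,0)$. In both cases $N$ is contractible.
\end{proof}

When $P$ is a point, this is a form of the known contractibility of conditional oriented matroids \cite{BCK}. The next lemma contains what we need from modularity. Part (a) is essentially in \cite{Mu1}.

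\begin{lemma}\label{glue}
Let $F$ be a modular flat and $G$ a flat.
\begin{enumerate}
\item[(a)] An element of $\cL(F)$ vanishing on $F\cap G$ extends to a covector vanishing on $G$. The same holds with $F$ and $G$ interchanged.
\item[(b)] If $\eta\in\cL$, $\sigma\in\cL(F)$ and $\sigma\le\eta|_F$, then $\sigma=\eta'|_F$ for some covector $\eta'\le\eta$.
\item[(c)] If $\sigma\in\cL(F)$ and $\tau\in\cL(G)$ agree on $F\cap G$, then some covector extends both.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every covector of $(\M/G)|(F-G)$ is a covector of $(\M|F)/(F\cap G)$. These oriented matroids have ranks $r(F\cup G)-r(G)$ and $r(F)-r(F\cap G)$, which are equal. A matroid quotient of the same rank is the matroid itself. Hence the two have the same signed cocircuits, and so the same covectors. The argument is symmetric in $F$ and $G$.

(b) Choose $\eta'\le\eta$ minimal subject to $\eta'|_F\ge\sigma$. By (a), $\sigma$ extends to a covector $\xi$ vanishing on $z(\eta')$. The set $\Sigma=\Sep(\eta',\xi)$ is disjoint from $F$.

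Suppose $\Sigma\neq\emptyset$. Some covector different from $\eta'$ agrees with $\eta'$ off $\Sigma$, namely $\xi\circ\eta'$. Choose such a covector $\eta''$ with $\Sep(\eta',\eta'')$ minimal. This set is empty, for eliminating one of its elements between $\eta'$ and $\eta''$ would make it smaller. Thus $\eta''<\eta'$ and $\eta''|_F=\eta'|_F$, a contradiction. So $\Sigma=\emptyset$ and $\xi\le\eta'$. Minimality gives $\eta'=\xi$.

(c) Fix $\tau$, and let $N$ be the poset of all $\sigma\in\cL(F)$ which agree with $\tau$ on $F\cap G$. It is connected by Lemma~\ref{preimage}, and at least one of its elements has a common extension with $\tau$. So suppose $\eta$ extends both $\sigma\in N$ and $\tau$. It suffices to treat each $\sigma'\in N$ comparable with $\sigma$.

If $\sigma'\ge\sigma$, use (a) to extend $\sigma'$ to a covector $\xi$ vanishing on the flat $z(\tau)\subseteq G$. Then $\eta\circ\xi$ extends $\sigma'$ and $\tau$.

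If $\sigma'\le\sigma$, use (b) to find $\eta'\le\eta$ extending $\sigma'$, and put $G'=z(\eta')\cap G$. Since $\eta'$ and $\tau$ agree on $F\cap G$, the covector $\tau|_{G'}$ vanishes on $F\cap G'$. By (a) it extends to a covector $\zeta$ vanishing on $F$. Then $\eta'\circ\zeta$ extends $\sigma'$ and $\tau$.
\end{proof}

The \emph{principal truncation} of a matroid along $F$ is obtained by adding a point freely to $F$ and contracting it. Its rank function is $I\mapsto\min\{r(I),r(I\cup F)-1\}$. The \emph{complete} principal truncation is the result of $r(F)-1$ such steps, after which $F$ is a parallel class \cite{Bry}.

\begin{proposition}\label{trunc}
Let $F$ be a nonempty modular flat and $B$ a tope of $\M|F$. The complete principal truncation along $F$ has an orientation $\M_B$ such that $\M$ and $\M_B$ have the same covectors $\sigma$ with $\sigma|_F=B$.
\end{proposition}

\begin{proof}
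We induct on $p=r(F)$, the case $p=1$ being trivial. Let $p\ge2$, and reorient so that $B$ is positive. Choose a cocircuit $\gamma\le B$ of $\M|F$, and a basis $e_1,\dots,e_p$ of $F$ with $\gamma_{e_1}=0$ and $\gamma_{e_2}=+$.

Form the lexicographic extension of $\M$ by $f=[e_1^+,e_2^-,e_3^+,\dots,e_p^+]$ \cite[Section 7.2]{BLSWZ}. The element $f$ lies freely on $F$. A cocircuit $c$ of $\M$ extends to a covector whose value at $f$ is the first nonzero sign among $c_{e_1},-c_{e_2},c_{e_3},\dots$. Let $\M_1$ be obtained by contracting $f$. It is a loopless orientation of the principal truncation, and its covectors are the $\sigma\in\cL$ for which $(\sigma,0)$ is a covector of the extension.

Let $\sigma\in\cL$ with $\sigma|_F=B$. Some cocircuit $c\le\sigma$ has $c_{e_1}=+$. By Lemma~\ref{glue}(b), some covector below $\sigma$ restricts to $\gamma$, so some cocircuit $c'\le\sigma$ has $c'_{e_1}=0$ and $c'_{e_2}=+$. Composing $(c,+)$ and $(c',-)$ with an extension of $\sigma$ gives $(\sigma,+)$ and $(\sigma,-)$. Elimination gives $(\sigma,0)$. Thus $\sigma$ is a covector of $\M_1$.

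Finally, a flat $G$ of $\M_1$ disjoint from $F$ is a flat of $\M$. In $\M_1$ the sets $F$, $G$ and $F\cup G$ have ranks $p-1$, $r(G)$ and $r(G)+p-1$. So the flat $F$ is modular in $\M_1$, and induction applies.
\end{proof}

\section{Modular flats and quasi-fibrations}

The \emph{Salvetti poset} $\Sal(\M)$ consists of the pairs $(\sigma,T)$, with $T$ a tope and $\sigma\le T$ a covector. It is ordered by
$$(\sigma,T)\le(\tau,U)\iff \sigma\ge\tau\ \text{ and }\ T=\sigma\circ U.$$
For each flat $G$, restriction gives a poset map $\pi_G:\Sal(\M)\to\Sal(\M|G)$. If $z(\alpha)=G$, then extending sign vectors by $\alpha$ on $E-G$ gives a section of $\pi_G$.

The cohomology of $\Sal(\M)$ is the Orlik--Solomon algebra \cite{GR,BZ}. In particular it is free abelian, it is nonzero in degree $r(E)$, and it is generated by the classes $u_e$ pulled back from the circles $\Sal(\M|\{e\})$.

Following \cite{Mu1}, a poset map $\pi:P\to Q$ is a \emph{poset quasi-fibration} if the inclusion $\pi^{-1}(Q_{\le a})\subseteq\pi^{-1}(Q_{\le b})$ is a homotopy equivalence whenever $a\le b$. By Quillen's Theorem~B \cite{Q}, $\pi^{-1}(Q_{\le b})$ is then the homotopy fiber of $\pi$ over $b$.

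For a tope $B$ of $\M|F$, the preimage under $\pi_F$ of the minimal element $(B,B)$ is
$$P_B=\{(\sigma,T)\in\Sal(\M):\sigma|_F=B\}.$$
If $F$ is modular, Proposition~\ref{trunc} identifies $P_B$ with the corresponding subposet of $\Sal(\M_B)$. This is the \emph{deconed Salvetti poset} of $\M_B$ relative to the parallel class $F$. By \cite{DF},
\begin{equation}\label{decone}
\Sal(\M_B)\simeq S^1\times P_B .
\end{equation}

\begin{theorem}\label{quasi}
Let $F$ be a nonempty flat of $\M$. Then $\pi_F$ is a poset quasi-fibration if and only if $F$ is modular. In that case its homotopy fiber is the deconed Salvetti poset of the orientation $\M_B$ of the complete principal truncation, for any tope $B$ of $\M|F$.
\end{theorem}

\begin{proof}
Suppose $F$ is modular, and fix $(\beta,B)\in\Sal(\M|F)$. The elements below it are the pairs $(\gamma,\gamma\circ B)$ with $\gamma\ge\beta$. The preimage of the ideal generated by such a pair is
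$$N_\gamma=\{(\sigma,T):\ \sigma|_F\ge\gamma,\ \ T|_F=\sigma|_F\circ B\}.$$
We must show that $N_\gamma\subseteq N_\beta$ is a homotopy equivalence.

We cover these posets by pieces indexed by the faces of one fiber. Let $\Phi=\{\eta\in\cL:\eta|_F=B\}$, and for $\eta\in\Phi$ put
$$N_\gamma^\eta=\{(\sigma,T)\in N_\gamma:\ \eta_e\le T_e\text{ for all }e\in z(\sigma)\}.$$
This is an order ideal of $N_\gamma$, and it shrinks as $\eta$ increases.

\smallskip
\emph{Step 1. For $(\sigma,T)\in N_\gamma$, the poset $\{\eta\in\Phi:(\sigma,T)\in N_\gamma^\eta\}$ is contractible.}
Put $G=z(\sigma)$. The poset in question is the preimage in $\cL$ of
$$\{\xi\in\cL(F\cup G):\ \xi|_F=B,\ \ \xi|_G\le T|_G\}.$$
Now $B$ and $T|_G$ agree on $F\cap G$, so this set has a maximum by Lemma~\ref{glue}(c). Apply Lemma~\ref{preimage}.

\smallskip
\emph{Step 2. For $\eta\in\Phi$ and $G=z(\eta)$, the map $\pi_G:N_\gamma^\eta\to\Sal(\M|G)$ is a homotopy equivalence.}
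Note that $F\cap G=\emptyset$. Let $(\tau,U)\in\Sal(\M|G)$, and let $\hat U$ be the tope equal to $U$ on $G$ and to $\eta$ elsewhere. The preimage of the ideal generated by $(\tau,U)$ consists of the pairs $(\sigma,\sigma\circ\hat U)$ with $\sigma|_F\ge\gamma$ and $\sigma|_G\ge\tau$. It is therefore anti-isomorphic to the preimage in $\cL$ of
$$\{\xi\in\cL(F\cup G):\ \xi|_F\ge\gamma,\ \ \xi|_G\ge\tau\}.$$
This set has a minimum by Lemma~\ref{glue}(c). Apply Lemma~\ref{preimage} and the fiber lemma.

\smallskip
Consider the projection $\operatorname{hocolim}_{\eta\in\Phi^{\rm op}}|N_\gamma^\eta|\to|N_\gamma|$. Over an open simplex with largest vertex $(\sigma,T)$ it is a product, with fiber the order complex of the poset in Step~1. So it is a homotopy equivalence, and the same holds for $\beta$. Step~2, applied to $\gamma$ and to $\beta$, shows that every inclusion $N_\gamma^\eta\subseteq N_\beta^\eta$ is a homotopy equivalence. Homotopy invariance of homotopy colimits \cite{WZZ} now gives the same for $N_\gamma\subseteq N_\beta$. Thus $\pi_F$ is a poset quasi-fibration, with fiber $P_B$.

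\smallskip
Now suppose $F$ is not modular. Then $r(F\cup G)<r(F)+r(G)$ for some flat $G$ disjoint from $F$. The union of a basis of $F$ and a basis of $G$ supports a signed circuit $C$, which meets both bases. The part of its support in $F$ is independent, so some tope $B$ of $\M|F$ agrees with $C$ there. By orthogonality, no covector restricts to $B$ on $F$ and to $0$ on $G$. Hence $\pi_G$ maps $P_B$ into a subcomplex of dimension less than $r(G)$, and induces zero on $H_{r(G)}(P_B)$.

On the other hand, choose $\alpha$ with $z(\alpha)=G$ and put $B'=\alpha|_F$. The section of $\pi_G$ defined by $\alpha$ has image in $P_{B'}$. So $H_{r(G)}(P_{B'})$ maps onto $H_{r(G)}(\Sal(\M|G))\neq0$. Both $(B,B)$ and $(B',B')$ lie below $(0,B)$. The inclusions of $P_B$ and $P_{B'}$ in the preimage of the ideal generated by $(0,B)$ therefore cannot both be homotopy equivalences.
\end{proof}

\begin{corollary}\label{topology}
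Let $F$ be a nonempty modular flat and $B$ a tope of $\M|F$.
\begin{enumerate}
\item[(a)] $\Sal(\M)$ is aspherical if and only if $\Sal(\M|F)$ and $\Sal(\M_B)$ are.
\item[(b)] The monodromy of $\pi_F$ acts trivially on $H^*(P_B;\Z)$, the Leray--Serre spectral sequence degenerates at $E_2$, and
$$H^*(\Sal(\M))\cong H^*(\Sal(\M|F))\otimes H^*(P_B)$$
as modules over $H^*(\Sal(\M|F))$.
\end{enumerate}
\end{corollary}

\begin{proof}
The section of $\pi_F$ breaks the homotopy sequence into short exact sequences. Together with \eqref{decone}, this gives (a).

For (b), apply Theorem~\ref{quasi} to the rank-one flat $F$ of $\M_B$. We obtain a homotopy fibration $P_B\to\Sal(\M_B)\to S^1$. Over any field, the Wang sequence shows that the image of $H^*(\Sal(\M_B))\to H^*(P_B)$ has half the dimension of the source. By \eqref{decone} this map is therefore onto. The integral cohomology groups of both spaces are free and finitely generated, so it is onto over $\Z$ as well.

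Thus $H^*(P_B;\Z)$ is generated by the restrictions of the classes $u_e$. These are also restrictions of classes on $\Sal(\M)$. Hence the monodromy is trivial, and the Leray--Hirsch theorem gives the rest.
\end{proof}

\section{Modular flats and logarithmic derivations}

Let $\A$ be a central arrangement over an infinite field $\K$, with defining forms $\alpha_H$. Freeness is unaffected by field extension, so finite fields are covered by extending scalars. Let $S=\operatorname{Sym}(V^*)$, let $\fm$ be the ideal of the origin, and let
$$D(\A)=\{\theta\in\operatorname{Der}(S):\ \theta(\alpha_H)\in\alpha_HS\text{ for all }H\in\A\},$$
graded by the degree of the coefficients. The arrangement is \emph{free} if this module is free, and the degrees of a homogeneous basis are then its \emph{exponents}.

Fix a flat $X$ of codimension $p\ge1$ and dimension $q$. Put $W=V/X$, and write
$$R=\operatorname{Sym}(W^*)=\K[w_1,\dots,w_p],\qquad S=R[x_1,\dots,x_q].$$
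We identify $S^q$ with the span of the $\partial/\partial x_i$. With $\Db=S\otimes_RD(\Ab_X)$ we have $D(\A_X)=S^q\oplus\Db$. Projection on the second summand gives
$$\rho:D(\A)\longrightarrow\Db ,$$
the differential of $V\to W$. Its kernel $D_\pi$ is the module of vertical logarithmic derivations.

\begin{theorem}\label{log}
The following are equivalent.
\begin{enumerate}
\item[(1)] $X$ is modular, and $c\A_v$ is free for some $v\in M(\Ab_X)$.
\item[(2)] $X$ is modular, and $c\A_v$ is free for every $v\in M(\Ab_X)$.
\item[(3)] $\rho$ is surjective and $D_\pi$ is free.
\item[(4)] $X$ is modular, and $D(\A)\cong D(\A_X)$ as ungraded $S$-modules.
\end{enumerate}
When they hold, $\rho$ splits. If $c\A_v$ has exponents $1,d_1,\dots,d_q$, then
$$D(\A)\cong\bigl(S\otimes_RD(\Ab_X)\bigr)\oplus\bigoplus_{i=1}^qS(-d_i)$$
as graded modules.
\end{theorem}

Until the proof of the theorem, assume that $X$ is modular. Put $\B=\A-\A_X$. For $H\in\B$ write $\alpha_H=a_H(x)+b_H(w)$, so that $a_H\neq0$, and scale the forms so that proportional $a_H$ are equal. If $a_H=a_{H'}$ with $H\ne H'$, then $b_H-b_{H'}$ defines the hyperplane $X+(H\cap H')$. By modularity this hyperplane belongs to $\A_X$.

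Let $W_0\subseteq W$ be a subspace meeting $M(\Ab_X)$. By the last observation, the restrictions of the $\alpha_H$, $H\in\B$, to $S_0=\K[W_0][x]$ are pairwise nonproportional. Let $Q_0$ be their product, and put
$$D_\pi(W_0)=\{\theta\in S_0^q:\ \theta(a_H)\in\alpha_HS_0\text{ for all }H\in\B\}.$$
Thus $D_\pi(W)=D_\pi$. For $v\in M(\Ab_X)$, the arrangement $c\A_v$ is defined by the forms $t$ and $a_H+tb_H(v)$. So $D(c\A_v)$ is the direct sum of $D_\pi(\K v)$ and the free module generated by the Euler derivation.

The first lemma is Saito's criterion \cite[Theorem 4.19]{OT} in relative form.

\begin{lemma}\label{saito}
The determinant of any $q$ elements of $D_\pi(W_0)$ is divisible by $Q_0$. They form a basis if and only if it is a nonzero scalar multiple of $Q_0$. If $D_\pi(W_0)$ is free and $v\in W_0\cap M(\Ab_X)$, then $c\A_v$ is free, and its exponents are $1$ and the degrees of a homogeneous basis of $D_\pi(W_0)$.
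\end{lemma}

\begin{proof}
A prime of height one contains at most one of the $\alpha_H$. If it contains none, the localization of $D_\pi(W_0)$ there is all of the localized $S_0^q$. If it contains $\alpha_H$, take $x_1=a_H$. The localization then has the basis
\begin{equation}\label{basis}
\alpha_H\,\partial/\partial x_1,\quad \partial/\partial x_2,\quad\dots,\quad\partial/\partial x_q .
\end{equation}
This gives the divisibility, and shows that a basis has the stated determinant. The converse follows from Cramer's rule. For the last assertion, restrict a basis to $w=tv$.
\end{proof}

Next we localize $\rho$. For a prime $\fp$ of $S$, let $Y$ be the intersection of the hyperplanes $H$ with $\alpha_H\in\fp$, and let $Z=X+Y$. Then $\A_Z=\A_X\cap\A_Y$. The arrangement $\A'=\Ab_Y$ in $V'=V/Y$ has the modular flat $X'=Z/Y$. Let $S'$ and $\rho'$ be the corresponding ring and map.

\begin{lemma}\label{local}
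The map $\rho_\fp$ is the direct sum of $S_\fp\otimes_{S'}\rho'$ and a split surjection. It is a split surjection if $\fp$ contains at most one of the forms defining $\A_X$.
\end{lemma}

\begin{proof}
The map $\rho_\fp$ is the localization of $D(\A_Y)\to D(\A_Z)/(S\otimes X)$, where vectors are regarded as constant derivations. Identify $V'$ with a complement of $Y$ such that $X=(X\cap Y)\oplus(X\cap V')$. Then
\begin{equation}\label{product}
\begin{split}
D(\A_Y)&=(S\otimes Y)\oplus\bigl(S\otimes_{S'}D(\A')\bigr),\\
D(\A_Z)&=(S\otimes Y)\oplus\bigl(S\otimes_{S'}D(\A'_{X'})\bigr).
\end{split}
\end{equation}
The first assertion follows. If $|\A_Z|\le1$, the target of $\rho'$ is zero or is freely generated by the image of the Euler derivation.
\end{proof}

The next proposition spreads a basis from one fiber to the whole family. It does so by passing through the most degenerate fiber, the one over $0\in W$.

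\begin{proposition}\label{vertical}
If $c\A_v$ is free for one $v\in M(\Ab_X)$, then $D_\pi$ is free.
\end{proposition}

\begin{proof}
For each form $a$ occurring among the $a_H$, let $Q_a=\prod_{a_H=a}\alpha_H$, and let $m_a$ be its degree. Then $D_\pi$ is the kernel of
$$\varphi:S^q\longrightarrow N=\bigoplus_aS/(Q_a),\qquad\theta\mapsto(\theta(a))_a .$$
Let $S_{\le n}$ consist of the polynomials of degree at most $n$ in the variables $x$, and let $N_n$ be the image of $\bigoplus_a S_{\le n}$ in $N$. Since $Q_a$ is a monic polynomial in $a$ over $R$, the module $N_n$ is a finite free direct summand of $N$ over $R$. So $\varphi$ restricts to a graded map $\varphi_n:S_{\le n}^q\to N_n$ of finite free $R$-modules.

Let $C$ and $C_n$ be the cokernels of $\varphi$ and $\varphi_n$. For $u\in W$, write $\varphi_n(u)$, $C_n(u)$, and so on, for the specializations at $w=u$. We shall prove that $C_n$ is free over $R$.

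\smallskip
\emph{Step 1. $\dim C_n(v)=\dim C_n(0)$, and $C_n(v)\to C(v)$ is injective.}
The kernel of $\varphi(0)$ is the derivation module of Ziegler's multirestriction,
$$D''=\{\theta\in\K[x]^q:\ \theta(a)\in(a^{m_a})\text{ for all }a\}.$$
The kernel of $\varphi_n(v)$ is obtained by setting $t=1$ in the degree $n$ part of $D_\pi(\K v)$. Let $d_1,\dots,d_q$ be the degrees of a homogeneous basis of $D_\pi(\K v)$. By Ziegler's theorem \cite{Zi}, setting $t=0$ takes this basis to a basis of $D''$. Hence the kernels of $\varphi_n(v)$ and $\varphi_n(0)$ both have dimension $\sum_i\dim\K[x]_{\le n-d_i}$. This proves the first claim.

Ziegler's theorem also shows that every nonzero homogeneous element of $D''$ is the leading form of an element of $\ker\varphi(v)$. Suppose $\theta\in\K[x]^q$ has degree greater than $n$, and $\varphi(v)\theta\in N_n(v)$. Then the leading form of $\theta$ lies in $D''$. We can therefore lower the degree of $\theta$ by subtracting an element of $\ker\varphi(v)$. Repeating this proves the second claim.

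\smallskip
\emph{Step 2. The localization of $C$ at $v$ is flat over the local ring $R_v$.}
It suffices to show that $C_\fp$ is flat over $R$ whenever $\fp\cap R$ lies in the ideal of $v$. Such a prime contains no form defining a hyperplane of $\A_X$. So $X+Y=V$ for the associated flat $Y$, and the forms $a_H$ with $H\in\A_Y$ are distinct.

Add linear forms in $w$ to the $x_i$, to obtain coordinates $x_i'$ which vanish on a complement of $X$ contained in $Y$. This does not change the vertical constant derivations, and now $\alpha_H=a_H(x')$ for $H\in\A_Y$. Thus $C_\fp$ is a localization of
$$R\otimes_\K\operatorname{coker}\Bigl(\K[x']^q\to\bigoplus_{H\in\A_Y}\K[x']/(a_H)\Bigr),$$
which is flat over $R$.

\smallskip
\emph{Step 3.}
Lift a basis of $C_n(v)$ to generators of $C_n\otimes R_v$. By Step~1, their images in $C(v)$ are linearly independent. In a flat module over a local ring, elements independent modulo the maximal ideal are independent \cite[proof of Theorem 7.10]{Mat}. By Step~2 our generators therefore form a basis.

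So the graded $R$-module $C_n$ has rank $\dim C_n(v)=\dim C_n(0)$, which is its minimal number of generators. Hence $C_n$ is free. The image and kernel of $\varphi_n$ are then direct summands, and $\ker\varphi_n\to\ker\varphi_n(0)$ is onto.

Taking $n\ge\max d_i$, we lift a homogeneous basis of $D''$ to homogeneous elements of $D_\pi$. Their determinant is nonzero and has degree $\sum d_i=|\B|$. By Lemma~\ref{saito} they form a basis.
\end{proof}

\begin{proposition}\label{split}
If $D_\pi$ is free, then $\rho$ has a graded $S$-linear section.
\end{proposition}

\begin{proof}
Let $N'=\bigoplus_{H\in\B}S/(\alpha_H)$, which is a free $R$-module. Let $I$ be the image of the map $\psi:S^q\to N'$, $\theta\mapsto(\theta(\alpha_H))_H$. A basis of $D_\pi$ gives an exact sequence
$$0\to S^q\to S^q\to I\to0 .$$
By Lemma~\ref{saito}, the determinant of the first map remains nonzero at $w=0$. So $\operatorname{Tor}_1^R(I,\K)=0$. As $I$ is graded and bounded below, it is free over $R$. Choose a graded $R$-linear section $s:I\to S^q$ of $\psi$.

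Extend each $\delta\in D(\Ab_X)$ to $S$ by $\delta(x_i)=0$, and put $\omega(\delta)=(\delta(\alpha_H))_H\in N'$. The class of $\omega(\delta)$ in $N'/I$ vanishes at each prime $\fp$ for which $\rho_\fp$ is onto. By Lemma~\ref{local}, this includes every $\fp$ such that $\fp\cap R$ has height at most one.

Hence $\omega(\delta)\in I\otimes R_\fq$ for every prime $\fq$ of $R$ of height one. The coordinates of $\omega(\delta)$ in an $R$-basis of $I$ thus lie in $\bigcap_\fq R_\fq=R$. Since $N'$ is torsion-free over $R$, we conclude that $\omega(\delta)\in I$.

Now $\delta\mapsto\delta-s\omega(\delta)$ is a graded $R$-linear map $D(\Ab_X)\to D(\A)$. Its $S$-linear extension is a section of $\rho$.
\end{proof}

We turn to the converse. The proof is an induction on localizations which rules out a cokernel of finite length. An induction of this shape is used for a different map in \cite[Section 4]{LW}.

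\begin{proposition}\label{converse}
Suppose $D(\A)_\fm\oplus S_\fm^k\cong D(\A_X)_\fm\oplus S_\fm^k$ for some $k\ge0$. Then $c\A_v$ is free for every $v\in M(\Ab_X)$.
\end{proposition}

\begin{proof}
We induct on $\dim V$, over all infinite fields at once. If $p=1$, then $\A_X$ is free, hence so is $\A\cong c\A_v$. Assume $p\ge2$.

We first show that $\rho_\fp$ is a split surjection for every prime $\fp\subsetneq\fm$. In the notation of Lemma~\ref{local} we have $Y\ne0$, and we may assume that $Z$ has codimension at least two. The local ring of $V$ at the generic point of $Y$ is the local ring at the origin of $V'\otimes\K(Y)$. Localize the hypothesis there and use \eqref{product}. We obtain the same hypothesis for $\A'$ and $X'$ over the field $\K(Y)$.

By induction and Proposition~\ref{vertical}, the kernel of $\rho'$ is free after this field extension, and hence before it. By Proposition~\ref{split} and Lemma~\ref{local}, $\rho_\fp$ is a split surjection.

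Now choose a plane $W_0\subseteq W$ containing $v$. Let $R_0=\K[W_0]$, and let $\cO$ be the local ring of $S_0=R_0[x]$ at the origin. It has dimension $q+2$. For a finitely generated $S$-module $N$, let $\Lambda(N)$ be the double dual of the $\cO$-module $N\otimes_S\cO$. This functor is additive and commutes with localization.

The double dual of $D(\Ab_X)\otimes_RR_0$ is reflexive over a regular ring of dimension two, so it is projective. Its rank is $p$, because $W_0$ meets $M(\Ab_X)$. By flat base change, $\Lambda(\Db)$ is free of rank $p$. The hypothesis now shows that $\Lambda(D(\A))$ is free of rank $p+q$.

Thus $\Lambda(\rho)$ is given by a $p\times(p+q)$ matrix. It is onto at every nonmaximal prime of $\cO$, since $\rho$ splits at the corresponding prime of $S$. If its ideal of maximal minors were proper, that ideal would therefore have height $q+2$. But a proper ideal of maximal minors of such a matrix has height at most $q+1$ \cite[Theorem 13.10]{Mat}. So $\Lambda(\rho)$ is onto, and its kernel $K$ is free of rank $q$.

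The inclusion $D(\A)\subseteq S^q\oplus\Db$ induces a map $K\to\cO^q$. Let $\fq$ be a prime of $\cO$ of height one, and let $\fp\subsetneq\fm$ be its preimage in $S$. Since $\rho_\fp$ splits, $K_\fq=\Lambda(D_\pi)_\fq$. The prime $\fp$ contains at most one $\alpha_H$ with $H\in\B$. So $(D_\pi)_\fp$ is $S_\fp^q$ or has the basis \eqref{basis}. In either case $K_\fq$ maps isomorphically onto $D_\pi(W_0)\otimes\cO_\fq$.

Both $K$ and $D_\pi(W_0)\otimes\cO$ are reflexive, so they are isomorphic. The graded module $D_\pi(W_0)$ is therefore free, and Lemma~\ref{saito} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{log}]
Propositions~\ref{vertical} and~\ref{split} show that (1) implies both (3) and (4). They also give the splitting, and Lemma~\ref{saito} gives the degrees. Proposition~\ref{converse} shows that (4) implies (2), and (2) implies (1) because $\K$ is infinite.

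By Lemma~\ref{saito}, to deduce (2) from (3) we need only show that $X$ is modular when $\rho$ is onto. Let $Y$ be any flat, let $\fp$ be its ideal, and let $Z$ be the flat with $\A_Z=\A_X\cap\A_Y$. Surjectivity of $\rho_\fp$ says that
$$D(\A_Z)_\fp=D(\A_Y)_\fp+S_\fp\otimes X .$$
The left side contains the constant derivations in $Z$. At the generic point of $Y$, every element of $D(\A_Y)$ takes its value in $Y\otimes\K(Y)$. Hence $Z\subseteq X+Y$, and so $X+Y=Z$ is a flat.
\end{proof}

\begin{corollary}\label{conj}
Let $X\neq V$ be a modular flat, and let $v\in M(\Ab_X)$. Then $\A$ is free if and only if $\A_X$ and $c\A_v$ are free. The exponents of $\A$ are then those of $\Ab_X$ together with those of $c\A_v$, with one copy of $1$ omitted.
\end{corollary}

\begin{proof}
If $\A_X$ and $c\A_v$ are free, use the direct sum decomposition of Theorem~\ref{log}. If $\A$ is free, so is its localization $\A_X$ \cite[Theorem 4.37]{OT}. Then condition (4) of the theorem holds, so $c\A_v$ is free.
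\end{proof}

\begin{remark}
All the $c\A_v$ have the same multirestriction and the same characteristic polynomial. So the equivalence of (1) and (2), taken by itself, can also be obtained from the criterion of Abe and Yoshinaga \cite{AY}.
\end{remark}

\begin{remark}
The matroid of $c\A_v$ is determined by that of $\A$ and the flat $X$ \cite[Theorem 2.4]{FP}. Consider Terao's conjecture over $\C$, that freeness depends only on the matroid. By Corollary~\ref{conj}, a counterexample of least rank $r$ has no modular flat of rank $p$ with $1<p<r$.
\end{remark}

\section{Parallel connections and an example}

Let $\A_1$ and $\A_2$ be essential arrangements with a common nonempty localization $\A_0$, which is modular in $\A_1$. Let $\A$ be their generalized parallel connection, realized in the fiber product of the two ambient spaces over that of $\A_0$. Then $\A_1$ and $\A_2$ are localizations of $\A$, and $\A_2$ is modular in $\A$. The fiber arrangements of $\A$ over $\A_2$ are fiber arrangements of $\A_1$ over $\A_0$ \cite[Section 4]{FP}.

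\begin{corollary}
If $\A_1$ is free, then $D(\A)$ is the direct sum of $S\otimes D(\A_2)$ and a free module. The arrangement $\A$ is free if and only if $\A_1$ and $\A_2$ are free.
\end{corollary}

\begin{proof}
If $\A_1$ is free, its coned fibers over $\A_0$ are free by Corollary~\ref{conj}. Apply Theorem~\ref{log} to the modular flat $\A_2$ of $\A$. This gives the first assertion and the sufficiency in the second. Necessity holds because localizations of free arrangements are free.
\end{proof}

The topological fibration needs only modularity. One might therefore expect $\rho$ to be onto for every modular flat. This is false, so the hypothesis on the fiber in Theorem~\ref{log} cannot be dropped even from the lifting statement.

\begin{example}
Suppose $\operatorname{char}\K\ne2$. Let $V$ be the space of $3\times3$ matrices $(m_{ij})$ with zero row and column sums, and let $\A$ consist of the nine hyperplanes $m_{ij}=0$. Its matroid is the bond matroid of $K_{3,3}$. Let $X$ be the flat on which the first row vanishes. It is a three-point line in a binary matroid, hence modular \cite[Corollary 6.9.6]{Ox}. The base $\Ab_X$ is free with exponents $1$ and $2$. We show that its generator of degree two does not lift.

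Let $\theta\in D(\A)$ have degree two, so that $\theta(m_{ij})=l_{ij}m_{ij}$ with $l_{ij}$ linear. Apply $\theta$ to the row and column relations. With indices modulo three, we find scalars $c_i$ and $c_j'$ such that
$$l_{ij}-l_{i,j+1}=c_i\,m_{i,j+2},\qquad l_{ij}-l_{i+1,j}=c'_j\,m_{i+2,j}.$$
Computing $l_{11}-l_{12}-l_{21}+l_{22}$ in two ways gives
$$c_1m_{13}-c_2m_{23}=c_1'm_{31}-c_2'm_{32}.$$
Up to scale, the only relation among these four forms is $m_{13}+m_{23}=m_{31}+m_{32}$. So $c_1=-c_2=c_1'=-c_2'$. By cyclic symmetry, $c_i=-c_{i+1}$ and $c'_j=-c'_{j+1}$ for all $i$ and $j$, and so all these scalars vanish.

Thus the $l_{ij}$ coincide, and $\theta$ is a multiple of the Euler derivation. Hence $\rho$ is not onto.
\end{example}

\end{document}
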